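\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\SS{{\mathbb S}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\T{{\mathcal T}}
\def\M{{\mathcal M}}
\def\ii{{\mathrm i}}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{The mean field limit of the Kuramoto model on graphs with unbounded degree: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large networks of Kuramoto oscillators are usually studied through a mean field equation, in which the network is represented by a graphon $W$. Existing derivations of this equation need the degree function of $W$ to be bounded, which excludes networks with hubs. We determine exactly how far this assumption can be relaxed. Let $W$ be integrable, and let $\Lambda(s)$ be the total degree of the fraction $s$ of best connected nodes. If $\int_0 ds/\Lambda(s)=\infty$, the mean field limit holds, with an explicit error bound, for all graph sequences converging to $W$ in the cut norm and all convergent initial data. Every degree distribution violating this condition belongs to a graphon for which the limit fails. Power law graphons $(xy)^{-\gamma}$ violate the condition, and we treat them separately. For sinusoidal coupling and bounded initial densities, the limit holds when $\gamma\le 1/2$. When $\gamma>1/2$, independent uniform initial phases lead to no deterministic limit at any positive time.
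\end{abstract}

\section{Introduction}

The Kuramoto model (KM) describes phase oscillators that adjust their speeds in response to their neighbors. For identical oscillators on a weighted graph with $N$ nodes, it reads
\be\label{KM}
\dot u_{N,i}=\frac1N\sum_{j=1}^N A_{N,ij}\,D(u_{N,j}-u_{N,i}),\qquad i\in[N]:=\{1,\dots,N\}.
\ee
The phases belong to $\SS=\R/2\pi\Z$, where $|u-v|\le\pi$ denotes the arc distance, and $A_N$ is a real matrix. The function $D:\SS\to\R$ is Lipschitz. After rescaling time,
\be\label{D}
|D(u)|\le1,\qquad |D(u)-D(v)|\le|u-v|.
\ee

To compare graphs of different sizes, let $I=[0,1]$ and $I_{N,i}=[\frac{i-1}N,\frac iN)$. We identify $A_N$ with the function equal to $A_{N,ij}$ on $I_{N,i}\times I_{N,j}$, and put $u_N(t,x)=u_{N,i}(t)$ for $x\in I_{N,i}$. By a graphon we mean any nonzero real $W\in L^1(I^2)$. Its averages over the cells $I_{n,i}\times I_{n,j}$ form a matrix $W_n$, and $W_n\to W$ in $L^1$. Convergence of graphs is measured by the cut norm
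$$
\|U\|_\square=\sup_{S,S'\subset I}\Big|\int_{S\times S'}U\,dxdy\Big|\le\|U\|_{L^1}.
$$
If $A_N\to W$, the density of the phases near $x\in I$ is expected to obey the mean field equation
\be\label{MF}
\p_t\rho+\p_u(V\rho)=0,\qquad
V(t,u,x)=\int_I\int_\SS W(x,y)D(v-u)\rho(t,v,y)\,dvdy .
\ee

The Lipschitz constant of $V(t,\cdot,x)$ is controlled by the \emph{degree function}
$$
\kappa(x)=\frac12\int_I\big(|W(x,y)|+|W(y,x)|\big)\,dy .
$$
Changing $W$ on a null set, we assume that $\kappa$ is finite everywhere. Let $\kappa^*$ be its nonincreasing rearrangement, extended by zero to $(1,\infty)$. The central condition of this paper is
\be\label{O}
\int_0^1\frac{ds}{\Lambda(s)}=\infty,\qquad\text{where}\quad \Lambda(s)=\int_0^s\kappa^*(r)\,dr .
\ee

\begin{ex}\label{ex}
\begin{enumerate}
\item Erd\H os--R\'enyi, small-world, and nearest-neighbor graphons are bounded, and so satisfy \eqref{O}.
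\item The graphon $\log x\,\log y$, a limit of preferential attachment graphs \cite{BCLSV}, has unbounded degree. It satisfies \eqref{O}, since $\Lambda(s)=s\log(e/s)$ for $s\le1$.
\item If $\kappa(x)=\log^p(e/x)$ with $p>0$, then \eqref{O} holds exactly when $p\le1$.
\item The power law graphon $(xy)^{-\gamma}$, $0<\gamma<1$, violates \eqref{O}.
\end{enumerate}
\end{ex}

For complete graphs, \eqref{MF} was justified by Lancellotti \cite{Lan}, building on the theory of the Vlasov equation \cite{Dob,Neu}. Chiba and Medvedev \cite{CM} treated Lipschitz graphons. Our starting point is the main theorem of Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KVM}. It gives almost sure convergence of local empirical measures, without a rate, when $W$ is bounded and symmetric, $x\mapsto W(x,\cdot)\in L^1(I)$ is continuous, $A_N=W_N$, and the initial phases are independent.

That theorem has since been extended in several directions, often for systems with noise. Cut norm convergence and sparse random graphs are treated in \cite{BCW,BCN,OR}, and initial data that may depend on the graph in \cite{Cop,Zhou}. In these works the limit is bounded. Unbounded graphons with bounded integrals $\int_I|W(x,y)|dy$ appear in \cite{Luc,Med19}. Limits given by singular measures are covered in \cite{GK,JPS,KX}, again under a uniform bound on the degrees. Recent developments include fractal domains \cite{Med26}, adaptive weights \cite{CP}, and action convergence \cite{ST}. Crucianelli and Tangpi \cite{CT} allow $W\in L^2$, but require the drift to be Lipschitz in the state uniformly over the measure describing the neighbors. For the KM this constant grows with the mass of that measure, which is the degree. In their study of power law graphs, Medvedev and Tang \cite{MT} justify \eqref{MF} only after truncating $W$. We know of no earlier derivation of \eqref{MF} from \eqref{KM} with unbounded $\int_I|W(x,y)|dy$, and of no earlier counterexample.

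Our aim is to supply both. We prove the following.
\begin{enumerate}
\item Under \eqref{O} alone, the conclusion of \cite{KVM} holds whenever $\|A_N-W\|_\square\to0$. It follows from an estimate valid for every matrix and every initial configuration (Theorem~\ref{thm.main}).
\item No weaker condition on the degree distribution suffices, even for $D=\sin$ and symmetric $W\ge0$ (Theorem~\ref{thm.sharp}). For undirected graphs with uniformly integrable degrees, cut norm convergence is necessary as well, if all initial data are allowed (Theorem~\ref{thm.cut}).
\item For $W=(xy)^{-\gamma}$ and $D=\sin$, the mean field limit holds for all bounded initial densities if and only if $\gamma\le1/2$. For $\gamma>1/2$ it still holds when the initial order parameter is nonzero (Theorems~\ref{thm.power} and~\ref{thm.fail}).
\end{enumerate}
For bounded $W$, the qualitative part of the first statement is essentially known from the works above.

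In Section~\ref{sec.fixed} we write \eqref{MF} as a fixed point equation and prove a stability estimate for it. Section~\ref{sec.apply} connects this equation to the KM and contains the main theorem. Its assumptions are shown to be sharp in Section~\ref{sec.sharp}. Section~\ref{sec.power} deals with power law graphs, and Section~\ref{sec.discuss} lists what remains open.

\section{The fixed point equation}\label{sec.fixed}

\subsection{The metric space}

Let $\M$ be the set of Borel probability measures on $\SS$, and let $\bar\M$ be the set of measurable maps $\mu:x\in I\mapsto\mu^x\in\M$, modulo null sets. As in \cite{KVM}, we put
$$
d(\mu^x,\nu^x)=\sup_{\operatorname{Lip}f\le1}\int_\SS f\,(d\mu^x-d\nu^x),\qquad
\bar d(\mu,\nu)=\int_I d(\mu^x,\nu^x)\,dx .
$$
By Kantorovich duality, $d(\mu^x,\nu^x)$ is the least value of $\E|\xi-\eta|$ over couplings $(\xi,\eta)$ of $\mu^x$ and $\nu^x$. An optimal coupling can be chosen measurably in $x$ \cite[Corollary 5.22]{Vil}.

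We also regard $\mu\in\bar\M$ as the measure $d\mu^x(u)dx$ on $\SS\times I$. Let $d_w\le\bar d$ be the distance defined like $d$, with test functions that are $1$-Lipschitz on $\SS\times I$. It metrizes weak convergence, and $(\bar\M,d_w)$ is compact. For $F\in L^1(I;C(\SS))$ write $\|F\|=\int_I\max_u|F(u,x)|\,dx$. Continuous functions are dense in this space and $|\int F\,d\mu|\le\|F\|$. Hence
\be\label{Y}
\mu\mapsto\int F\,d\mu\quad\text{is $d_w$-continuous for every }F\in L^1(I;C(\SS)).
\ee
Fix $T>0$, let $\T=[0,T]$, and let $\bar\M_\T$ be the space of $d_w$-continuous curves $\T\to\bar\M$, with uniform convergence.

\subsection{The equation of characteristics}

For $W\in L^1(I^2)$ and $\mu\in\bar\M$, set
$$
V[W,\mu](u,x)=\int_I W(x,y)\int_\SS D(v-u)\,d\mu^y(v)\,dy .
$$
The next lemma reaches the cut norm by a Fourier expansion of the coupling, a device used in \cite{BCN,OR}.

\begin{lem}\label{lem.V}
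For $\mu,\nu\in\bar\M$,
\begin{align}
|V[W,\mu](u,x)-V[W,\nu](v,x)|&\le\int_I|W(x,y)|\big(|u-v|+d(\mu^y,\nu^y)\big)\,dy,\label{V1}\\
\|V[W,\mu]\|&\le24\|W\|_\square .\label{V2}
\end{align}
If $d_w(\mu_N,\mu)\to0$, then $V[W,\mu_N]\to V[W,\mu]$ uniformly in $u$ for each $x$, and in the norm $\|\cdot\|$.
\end{lem}

\begin{proof}
The bound \eqref{V1} is immediate from \eqref{D}. By the Cauchy--Schwarz inequality and Parseval's identity for $D'$, the Fourier coefficients of $D$ satisfy $\sum_k|\hat D_k|\le1+\pi/\sqrt3<3$. Thus
$$
V[W,\mu](u,x)=\sum_{k\in\Z}\hat D_ke^{-\ii ku}\int_IW(x,y)z_k(y)\,dy,\qquad z_k(y)=\int_\SS e^{\ii kv}d\mu^y(v).
$$
For real $f$ with $|f|\le1$ we have $\int_I|\int_IW(x,y)f(y)dy|\,dx\le4\|W\|_\square$. Applied to the real and imaginary parts of $z_k$, this gives \eqref{V2}. Each integral $\int_IW(x,y)z_k(y)dy$ is continuous in $\mu$ by \eqref{Y}, and is bounded by $2\kappa(x)$. The last assertion follows by dominated convergence in $k$ and $x$.
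\end{proof}

Let $\nu_\cdot\in\bar\M_\T$. By the lemma, the right-hand side of
$$
\dot u=V[W,\nu_t](u,x)
$$
is continuous in $t$ and $2\kappa(x)$-Lipschitz in $u$. This equation therefore generates a flow $\Phi^x_t:u(0)\mapsto u(t)$, measurable in $x$. We call $\nu_\cdot$ a \emph{solution} if, for every $t\in\T$,
\be\label{FP}
\nu_t^x=\nu_0^x\circ(\Phi_t^x)^{-1}\quad\text{for a.e. }x\in I .
\ee
This is the fixed point equation of \cite{KVM,Neu}. If $\nu_0$ has a density, then so does $\nu_t$, and it solves \eqref{MF} weakly \cite[\S3.1]{KVM}.

\subsection{Uniqueness and continuous dependence}

For $\delta>0$ define $\Psi_T(\delta)$ by
$$
\int_\delta^{\Psi_T(\delta)}\frac{ds}{\Lambda(s)}=2T,
$$
and let $\Psi_T(0)=\Psi_T(0+)$. The function $\Psi_T$ is continuous and increasing, and \eqref{O} means that $\Psi_T(0)=0$. The following lemma combines Dobrushin's coupling \cite{Dob} with Osgood's uniqueness criterion. Yudovich \cite{Yud} used the criterion in a similar way for flows with unbounded vorticity.

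\begin{lem}\label{lem.couple}
Let $\nu_\cdot$ be a solution. Let $X$ be uniform on $I$, let $\eta_0$ have conditional law $\nu_0^x$ given $X=x$, and let $\xi(t)$ be a random $C^1$ path in $\SS$ with conditional laws $\mu_t^x$ given $X=x$. If
$$
\E|\xi(0)-\eta_0|+\int_0^T\E\big|\dot\xi(t)-V[W,\mu_t](\xi(t),X)\big|\,dt\le\pi\delta,
$$
then $\sup_{t\in\T}\bar d(\mu_t,\nu_t)\le\pi\Psi_T(\delta)$.
\end{lem}

\begin{proof}
The conditional law of $\eta(t)=\Phi^X_t\eta_0$ is $\nu_t^x$. Put
$$
g(t,x)=\pi^{-1}\E\big(|\xi(t)-\eta(t)|\;\big|\;X=x\big),\qquad G(t)=\int_Ig(t,x)\,dx .
$$
Then $d(\mu_t^x,\nu_t^x)\le\pi g(t,x)$. By \eqref{V1},
\begin{align*}
\E\big|V[W,\mu_t](\xi(t),X)-V[W,\nu_t](\eta(t),X)\big|
&\le\pi\int_{I^2}|W(x,y)|\big(g(t,x)+g(t,y)\big)\,dxdy\\
&=2\pi\int_I\kappa(x)g(t,x)\,dx\le2\pi\Lambda(G(t)).
\end{align*}
For the last step, note that among functions $0\le g\le1$ with a given integral, $\int\kappa g$ is largest for the indicator of a set on which $\kappa$ takes its largest values. Consequently $G(t)\le\delta+2\int_0^t\Lambda(G(s))ds$.

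For $\delta'>\delta$, the function $Y(t)=\delta'+2\int_0^t\Lambda(G(s))ds$ satisfies $G\le Y$, and hence $\dot Y\le2\Lambda(Y)$. This gives $Y(T)\le\Psi_T(\delta')$. Now let $\delta'\downarrow\delta$.
\end{proof}

\begin{thm}\label{thm.unique}
Let $\nu_\cdot$ and $\mu_\cdot$ be solutions for the graphons $W$ and $U$. With $\Psi_T$ determined by $W$ alone,
$$
\sup_{t\in\T}\bar d(\mu_t,\nu_t)\le\pi\Psi_T\Big(\frac{\bar d(\mu_0,\nu_0)+24T\|U-W\|_\square}{\pi}\Big).
$$
In particular, under \eqref{O} a solution is determined by its initial value.
\end{thm}

\begin{proof}
Couple $\mu_0^x$ and $\nu_0^x$ optimally, and let $\xi$ follow the characteristics of $\mu_\cdot$. Then $\dot\xi-V[W,\mu_t](\xi,X)=V[U-W,\mu_t](\xi,X)$. Apply \eqref{V2} and Lemma~\ref{lem.couple}.
\end{proof}

\begin{rem}
For nonsymmetric $W$, uniqueness also holds if $\int_I|W(x,y)|dy\le M$ for all $x$. Indeed, by \eqref{V1}, the distance $g(t)=\sup_{u,x}|\Phi_t^xu-\tilde\Phi_t^xu|$ between the flows of two solutions with the same initial value obeys $g(t)\le2M\int_0^tg$. Theorem~\ref{thm.limit} below therefore covers this case too.
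\end{rem}

\section{Application to coupled systems}\label{sec.apply}

\subsection{Approximation}

For $\mu\in\bar\M$ and $x\in I_{n,i}$, let $(Q_n\mu)^x=n\int_{I_{n,i}}\mu^y\,dy$. The \emph{empirical measure} and the \emph{local empirical measure} of \eqref{KM} are
$$
\mu_{N,t}^x=\delta_{u_N(t,x)},\qquad \nu_{n,N,t}=Q_n\mu_{N,t}.
$$
For $N=nm$, the latter averages over blocks of $m$ consecutive oscillators, and is the measure studied in \cite{KVM}. The map $Q_n$ does not increase $\bar d$, and $d_w(Q_n\mu,\mu)\le1/n$.

We will use one coupling repeatedly. Let $X$ be uniform on $I$. Given $X$, let $X'$ be uniform on the cell $I_{n,i}$ containing $X$. Then $X'$ is uniform on $I$, and $u_N(t,X')$ has conditional law $\nu^x_{n,N,t}$ given $X=x$. For $\nu_0\in\bar\M$, gluing in the optimal couplings produces $\eta_0$ with conditional law $\nu_0^x$ such that
\be\label{coupling}
\E|u_N(0,X')-\eta_0|=\bar d(\nu_{n,N,0},\nu_0).
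\ee
Here $A_N$ and the initial phases are held fixed. Since $|X-X'|\le1/n$, Lusin's theorem shows that for every measurable map $f$ from $I$ to a separable metric space,
\be\label{Lusin}
\operatorname{dist}(f(X),f(X'))\to0\quad\text{in probability as }n\to\infty .
\ee
In particular, $\bar d(Q_n\nu_0,\nu_0)\le\E\,d(\nu_0^{X'},\nu_0^X)\to0$.

We say that the initial phases are \emph{sampled from} $\nu_0$ if they are independent for each $N$ and the laws $\lambda_N^x$ of $u_N(0,x)$ satisfy $\bar d(\lambda_N,\nu_0)\to0$. The choice $\lambda_N=Q_N\nu_0$ works for every $\nu_0$. The choice in \cite{KVM}, where $u_{N,i}(0)$ has law $\nu_0^{i/N}$, also qualifies, because the Riemann integrability assumed there makes $x\mapsto\nu_0^x$ continuous a.e. The next two lemmas are standard concentration estimates.

\begin{lem}\label{lem.ic}
If the initial phases are sampled from $\nu_0$, then almost surely (a.s.), for all large $N$ and all $n\le N$,
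$$
\bar d(\nu_{n,N,0},\nu_0)\le\pi\sqrt{\frac nN}+\pi\sqrt{\frac{2\log N}N}+\bar d(\lambda_N,\nu_0)+\bar d(Q_n\nu_0,\nu_0).
$$
In particular, $d_w(\mu_{N,0},\nu_0)\to0$ a.s.
\end{lem}

\begin{proof}
Let $Y=\bar d(\nu_{n,N,0},Q_n\lambda_N)$. The measure $\nu^x_{n,N,0}$ is a convex combination of independent point masses with weights at most $n/N$, and its mean is $(Q_n\lambda_N)^x$. Its distribution function on $[0,2\pi)$ thus has variance at most $n/(4N)$ at each point. Since $d$ is bounded by the $L^1$ distance between distribution functions, $\E Y\le\pi\sqrt{n/N}$.

Changing one phase changes $Y$ by at most $\pi/N$. By the bounded differences inequality, $Y>\E Y+\pi\sqrt{2\log N/N}$ has probability at most $N^{-4}$. This is summable over the pairs $n\le N$, and the triangle inequality gives the bound. For the last assertion take $n=\lfloor\sqrt N\rfloor$.
\end{proof}

\begin{lem}[cf.\ \cite{BCCZ}]\label{lem.graph}
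Let $W\ge0$ be symmetric, $0<\beta_N\le1$, and $N\beta_N\to\infty$. Let $e_{ij}=e_{ji}$, $i\le j$, be independent Bernoulli variables with means $p_{ij}=\min\{1,\beta_NW_{N,ij}\}$, and let $A_{N,ij}=e_{ij}/\beta_N$. Then a.s., for all large $N$,
$$
\|A_N-W_N\|_\square\le C(N\beta_N)^{-1/2}+\|(W-\beta_N^{-1})_+\|_{L^1},\qquad C^2=16\|W\|_{L^1}+4 .
$$
In particular, $\|A_N-W\|_\square\to0$ a.s.\ if $\beta_N\to0$ or $W\le1$.
\end{lem}

\begin{proof}
By Jensen's inequality, the second term bounds $\|\E A_N-W_N\|_{L^1}$. For $S,S'\subset[N]$, the sum $\sum_{S\times S'}(e_{ij}-p_{ij})$ splits into independent centered terms bounded by $2$, with total variance at most $4\beta_NN^2\|W\|_{L^1}$. Let $\tau=C(N\beta_N)^{-1/2}$, which is at most $1$ for large $N$. By Bernstein's inequality, the modulus of the sum exceeds $\tau\beta_NN^2$ with probability at most
$$
2\exp\Big(-\frac{\tau^2\beta_NN^2}{8\|W\|_{L^1}+2}\Big)=2e^{-2N}.
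$$
The cut norm of a matrix is attained at one of the $4^N$ pairs $(S,S')$, and $\sum_N4^Ne^{-2N}<\infty$.
\end{proof}

\subsection{Limit points of the empirical measures}

We first show that, for any integrable graphon, the mean field limit follows from uniqueness for \eqref{FP}.

\begin{thm}\label{thm.limit}
Let $W\in L^1(I^2)$, $\|A_N-W\|_\square\to0$, and $d_w(\mu_{N,0},\nu_0)\to0$.
\begin{enumerate}
\item[(a)] The sequence $\mu_{N,\cdot}$ is relatively compact in $\bar\M_\T$, and its limit points are solutions with initial value $\nu_0$.
\item[(b)] If there is only one such solution $\nu_\cdot$, then $\sup_{t\in\T}d_w(\mu_{N,t},\nu_t)\to0$. If, in addition, $n=n(N)\to\infty$ and $\bar d(\nu_{n,N,0},\nu_0)\to0$, then $\sup_{t\in\T}\bar d(\nu_{n,N,t},\nu_t)\to0$.
\end{enumerate}
In particular, \eqref{FP} has a solution for every $W\in L^1(I^2)$ and every $\nu_0\in\bar\M$.
\end{thm}

\begin{proof}
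The KM can be written as
\be\label{KM2}
\p_tu_N(t,x)=V[A_N,\mu_{N,t}](u_N(t,x),x).
\ee
By \eqref{V2}, $\bar d(\mu_{N,t},\mu_{N,s})\le24\|A_N\|_\square|t-s|$, so the Arzel\`a--Ascoli theorem gives relative compactness. Pass to a subsequence with limit $\nu_\cdot$, let $\Phi^x_t$ be the flow generated by $\nu_\cdot$, and put
$$
r_N(x)=\int_0^T\max_u\big|V[A_N,\mu_{N,t}](u,x)-V[W,\nu_t](u,x)\big|\,dt .
$$
By Lemma~\ref{lem.V} and dominated convergence in $t$,
$$
\int_Ir_N\,dx\le24T\|A_N-W\|_\square+\int_0^T\|V[W,\mu_{N,t}]-V[W,\nu_t]\|\,dt\to0 .
$$
Gronwall's inequality, applied for each $x$ separately, yields
\be\label{track}
\max_{t\in\T}|u_N(t,x)-\Phi_t^xu_N(0,x)|\le e^{2\kappa(x)T}r_N(x)\to0\quad\text{in measure on }I .
\ee
For $F\in C(\SS\times I)$, we deduce from \eqref{track} and \eqref{Y} that
$$
\int F\,d\nu_t=\lim_N\int F(\Phi_t^xu,x)\,d\mu_{N,0}=\int F(\Phi_t^xu,x)\,d\nu_0 .
$$
This is \eqref{FP}, which proves (a) and the first part of (b).

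For the second part of (b), use the coupling \eqref{coupling}. We have $\bar d(\nu_{n,N,t},\nu_t)\le\E|u_N(t,X')-\Phi_t^X\eta_0|$. For all $t\in\T$, the distance under the expectation is at most $\pi$, and also at most
$$
e^{2\kappa(X')T}r_N(X')+\max_{s,u}|\Phi_s^{X'}u-\Phi_s^Xu|+e^{2\kappa(X)T}|u_N(0,X')-\eta_0| .
$$
These three terms tend to zero in probability, by \eqref{track}, \eqref{Lusin}, and \eqref{coupling} respectively.

Existence follows from (a) with $A_N=W_N$ and initial phases given by Lemma~\ref{lem.ic}.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm.main}
Let $W\in L^1(I^2)$ satisfy \eqref{O}. Then \eqref{FP} has a unique solution $\nu_\cdot$ for each $\nu_0\in\bar\M$. For all $n$ and $N$, every real matrix $A_N$, and all initial phases,
\be\label{main}
\sup_{t\in\T}\bar d(\nu_{n,N,t},\nu_t)\le\pi\Psi_T(\delta),
\ee
where
$$
\pi\delta=\bar d(\nu_{n,N,0},\nu_0)+24T\big(\|A_N-W_n\|_\square+\|W_n-W\|_\square\big).
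$$
In particular, if $\|A_N-W\|_\square\to0$ a.s.\ and the initial phases are sampled from $\nu_0$, then a.s.\ the left-hand side of \eqref{main} tends to zero as $n\to\infty$ and $N/n\to\infty$.
\end{thm}

\begin{proof}
Existence and uniqueness are given by Theorems~\ref{thm.limit} and~\ref{thm.unique}. Take the coupling \eqref{coupling} and let $\xi(t)=u_N(t,X')$. Since $W_n$ is constant on cells, and $X$ and $X'$ lie in the same cell,
$$
V[W_n,\mu_{N,t}](u,X')=V[W_n,\nu_{n,N,t}](u,X).
$$
Together with \eqref{KM2}, this gives
$$
\dot\xi-V[W,\nu_{n,N,t}](\xi,X)=V[A_N-W_n,\mu_{N,t}](\xi,X')+V[W_n-W,\nu_{n,N,t}](\xi,X).
$$
Both $X$ and $X'$ are uniform on $I$. By \eqref{V2}, the expected modulus of the right-hand side is at most $24(\|A_N-W_n\|_\square+\|W_n-W\|_\square)$. Lemma~\ref{lem.couple} now gives \eqref{main}. The last assertion follows from Lemma~\ref{lem.ic}, since $W_n\to W$ in $L^1$ and $\Psi_T(0+)=0$.
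\end{proof}

\begin{rem}
If $\kappa\le M$, then $\Lambda(s)\le Ms$, and the error in \eqref{main} is at most $\pi e^{2MT}\delta$. The case $M=1$, $A_N=W_N$, $N=nm$ contains the main theorem of \cite{KVM}.

If $\int_Ie^{\kappa/M}dx\le e$, then Jensen's inequality gives $\Lambda(s)\le Ms\log(e/s)$ for $s\le1$. The error, which never exceeds $\pi$, is then at most $\pi e\,\delta^{\exp(-2MT)}$.

By Lemma~\ref{lem.graph}, the theorem applies to sparse random graphs whose mean degree diverges arbitrarily slowly. The initial phases need not be independent of the graph.
\end{rem}

\section{Sharpness of the assumptions}\label{sec.sharp}

\subsection{Sinusoidal coupling}

We recall the M\"obius structure of the KM, known from \cite{MMS,OA,WS}. Let $H:\T\to\C$ be continuous. In the variable $w=e^{\ii u}$, the equation $\dot u=\operatorname{Im}(He^{-\ii u})$ becomes
\be\label{Ric}
\dot w=\tfrac12\big(H-\bar Hw^2\big).
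\ee
The flow $M_{t,s}:w(s)\mapsto w(t)$ of this Riccati equation consists of M\"obius automorphisms of the closed unit disc. For $|z|<1$ let
$$
P_z(u)=\frac{1-|z|^2}{|e^{\ii u}-z|^2},\qquad d\Pi_z=P_z(u)\frac{du}{2\pi}.
$$
Thus $\Pi_0$ is the uniform distribution. A disc automorphism $M$ carries $\Pi_z$ to $\Pi_{M(z)}$, and
\be\label{Poisson}
\int_\SS e^{\ii u}d\Pi_z=z,\qquad |M'(e^{\ii u})|=P_{M^{-1}(0)}(u),\qquad
\int_\SS P_\zeta\,d\Pi_z=\frac{1-|z\zeta|^2}{|1-z\bar\zeta|^2}.
\ee

\subsection{The degree condition}

\begin{thm}\label{thm.sharp}
Let $D=\sin$. Let $a:(0,1]\to[0,\infty)$ be nonincreasing and integrable, and suppose that $\Lambda(s)=\int_0^sa$ satisfies $\int_0^1ds/\Lambda(s)<\infty$. Then there is a symmetric graphon $W\ge0$ with degree function $a$ and the following properties.
\begin{enumerate}
\item[(a)] Equation \eqref{FP} has uncountably many solutions with $\nu_0^x\equiv\Pi_0$.
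\item[(b)] There is $\nu_0\in\bar\M$ with a bounded density, smooth in $u$ and piecewise constant in $x$, for which the mean field limit fails. Namely, for initial phases sampled from $\nu_0$, there are deterministic symmetric matrices $A_N\ge0$ with $\|A_N-W\|_{L^1}\to0$ such that a.s.\ the sequence $\mu_{N,t}$ does not converge weakly for any $t>0$.
\end{enumerate}
\end{thm}

\begin{proof}
We arrange the nodes in a chain of layers, along which coherence travels from infinity in finite time.

\smallskip\noindent\emph{1. The graphon.}
Let $x_0=1$, and for $k\ge1$ define $x_k$ by $\Lambda(x_k)=2^{-k}\Lambda(1)$. Put
$$
J_k=(x_{k+1},x_k],\qquad m_k=\int_{J_k}a\,dx=2^{-k-1}\Lambda(1).
$$
For $k\ge1$, let $b_k=m_{k-1}/|J_{k-1}|$. By monotonicity, $a\ge b_k$ on $J_k$. Since $\Lambda\le2m_{k-1}$ on $J_{k-1}$, we also have $\int_{J_{k-1}}ds/\Lambda\ge1/(2b_k)$. Hence $\sum_k b_k^{-1}<\infty$, and
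$$
\tau_k:=8\sum_{l\ge k}b_l^{-1}\to0\quad\text{as }k\to\infty .
$$
On $J_k\times J_l$ set $W(x,y)=c_{kl}\,a(x)a(y)$, where
$$
c_{00}=\frac1{m_0},\qquad c_{11}=\frac2{3m_1},\qquad c_{k,k+1}=c_{k+1,k}=\frac1{3m_{k+1}}\quad(k\ge1),
$$
and all other $c_{kl}$ vanish. Then $\sum_lc_{kl}m_l=1$ for every $k$, so $\kappa=a$. The layer $J_0$ is not connected to the others. Let $\nu_0^x=\Pi_{r_0(x)}$, with $r_0=1/2$ on $J_0$ and $r_0=0$ elsewhere.

\smallskip\noindent\emph{2. Bounded approximations.}
For even $K\ge2$, let $U^K$ equal $W$ on $(x_{K+1},1]^2$ and zero elsewhere. For odd $K\ge3$, define $U^K$ in the same way, but add $a(x)a(y)/(3m_0)$ on $(J_0\times J_K)\cup(J_K\times J_0)$. The added term has integral $2m_K/3$. Thus the $U^K$ are bounded, symmetric, and nonnegative, and $U^K\to W$ in $L^1$.

The equation $\p_tq=\frac12\int_IU^K(\cdot,y)\tanh q(t,y)\,dy$ is globally Lipschitz in $L^\infty(I)$, and its Picard iterates preserve nonnegativity. Solve it with $\tanh q(0,\cdot)=r_0$. Then $r=\tanh q$ takes values in $[0,1)$, is nondecreasing in $t$, and satisfies
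\be\label{r}
\p_tr=\tfrac12(1-r^2)H,\qquad H(t,x)=\int_IU^K(x,y)r(t,y)\,dy .
\ee
By \eqref{Ric} and \eqref{Poisson}, $\nu_t^{K,x}=\Pi_{r(t,x)}$ is a solution for $U^K$ with initial value $\nu_0$. It is unique by Theorem~\ref{thm.unique}.

If $K$ is even, $r$ stays zero outside $J_0$. Let $K$ be odd. Since $r\ge1/2$ on $J_0$, we have $H\ge a/6\ge b_K/6$ on $J_K$. By \eqref{r}, $\p_tr\ge b_K/16$ there as long as $r\le1/2$. So $r\ge1/2$ on $J_K$ from time $8/b_K$ on. Likewise, for $1\le k<K$, once $r\ge1/2$ on $J_{k+1}$ we have $H\ge b_k/6$ on $J_k$, and $r$ reaches $1/2$ there within a further time $8/b_k$.

Consider $G_k(\mu)=|J_k|^{-1}\int_{\SS\times J_k}\cos u\,d\mu$. It is uniformly $d_w$-continuous, by \eqref{Y} and compactness. We have shown that for $1\le k\le K$ and $t\ge\tau_k$,
\be\label{alt}
G_k(\nu_t^K)=0\quad(K\text{ even}),\qquad G_k(\nu_t^K)\ge1/2\quad(K\text{ odd}).
\ee

\smallskip\noindent\emph{3. The graph sequence.}
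Let $\mu^K_{N,t}$ be the empirical measure of the KM whose matrix $(U^K)_N$ consists of the cell averages of $U^K$. By Lemma~\ref{lem.ic} and Theorem~\ref{thm.limit}, there are $N_2<N_3<\cdots$ with
$$
\P\Big(\sup_{t\le K}d_w(\mu^K_{N_K,t},\nu_t^K)>1/K\Big)\le2^{-K}.
$$
Set $A_N=(U^K)_N$ for $N_K\le N<N_{K+1}$. Then $\|A_N-W\|_{L^1}\le\|U^K-W\|_{L^1}+\|W_N-W\|_{L^1}\to0$. By the Borel--Cantelli lemma, a.s.\ $d_w(\mu_{N_K,t},\nu^K_t)\to0$ for all $t$. Given $t>0$, choose $k$ with $\tau_k\le t$. By \eqref{alt}, $G_k(\mu_{N_K,t})$ has no limit as $K\to\infty$. This proves (b).

\smallskip\noindent\emph{4. Nonuniqueness.}
By Theorem~\ref{thm.limit}, a limit point of $\mu_{N_K,\cdot}$ along odd $K$ is a solution for $W$. It satisfies $G_k(\nu_t)\ge1/2$ for $k\ge1$ and $t\ge\tau_k$. Since $J_0$ is isolated, we still have a solution after replacing $\nu^x_t$ by $\Pi_0$ for $x\in J_0$. This solution is uniform at $t=0$ and at no later time. The uniform state is stationary, so we may delay the departure from it by any $t_0\in(0,T)$. This proves (a).
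\end{proof}

By Example~\ref{ex}, even finiteness of all moments of the degree does not guarantee the mean field limit.

\subsection{Convergence in the cut norm}

\begin{thm}\label{thm.cut}
Let $D=\sin$, let $W\in L^1(I^2)$ be symmetric, and let $A_N$ be symmetric matrices with zero diagonal and uniformly integrable degree functions $\kappa_N$. Suppose $\|A_N-W\|_\square\not\to0$. Then along some subsequence there are initial phases such that $\mu_{N,0}$ converges weakly, but no limit point of $\mu_{N,\cdot}$ solves \eqref{FP}.
\end{thm}

\begin{proof}
Let $B$ be the matrix $A_N-W_N$ with its diagonal set to zero. It differs from $A_N-W$ by $o(1)$ in $L^1$. For unions of cells $S,S'$, write $B(S,S')=\int_{S\times S'}B$ and $B(S)=B(S,S^c)$. If $S$ and $S'$ are disjoint, then $2B(S,S')=B(S)+B(S')-B(S\cup S')$. In general, $B(S,S')=4\E B(S\cap R,S'\setminus R)$, where $R$ contains each cell independently with probability $1/2$. Hence $\|B\|_\square\le6\max_S|B(S)|$. Along a subsequence we can therefore find unions of cells $S_N$ with
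$$
\int_{S_N\times S_N^c}(A_N-W)\,dxdy\to c\ne0 .
$$
Put $u_N(0,\cdot)=0$ on $S_N$ and $u_N(0,\cdot)=\pi/2$ elsewhere. Along a further subsequence, $\mu_{N,0}$ converges weakly to some $\nu_0$. By Lemma~\ref{lem.V} and \eqref{Y},
$$
\int_{S_N\times S_N^c}W\,dxdy=\int\cos u\;V[W,\mu_{N,0}]\,d\mu_{N,0}\to\int\cos u\;V[W,\nu_0]\,d\nu_0=:L .
$$
The function $g_N(t)=\int\sin u\,d\mu_{N,t}$ satisfies
$$
\dot g_N(t)=\int_{I^2}A_N(x,y)\cos u_N(t,x)\,\sin\big(u_N(t,y)-u_N(t,x)\big)\,dxdy .
$$
So $\dot g_N(0)\to L+c$, and $|\dot g_N(t)-\dot g_N(0)|\le3\int_I\kappa_N\min\{\pi,t\kappa_N\}\,dx$. By uniform integrability, the last bound tends to zero with $t$, uniformly in $N$. For any limit point $\nu_\cdot$, the derivative of $\int\sin u\,d\nu_t$ at $t=0$ is thus $L+c$. For a solution of \eqref{FP} it is $L$, by dominated convergence.
\end{proof}

\section{Power law graphs}\label{sec.power}

A particular graphon may have a mean field limit although it violates \eqref{O}. In this section,
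$$
W(x,y)=a(x)a(y),\qquad a(x)=x^{-\gamma},\quad 0<\gamma<1,\qquad D(u)=\sin(u+\alpha).
$$
The \emph{order parameter} $Z(\mu)=\int a(x)e^{\ii u}\,d\mu$ is $d_w$-continuous by \eqref{Y}, and
\be\label{VZ}
V[W,\mu](u,x)=a(x)\operatorname{Im}\big(e^{\ii\alpha}Z(\mu)e^{-\ii u}\big).
\ee

For $\alpha=0$ and $A_N=W_N$, the KM is a gradient system (cf.\ \cite[\S5.1]{MT}). Let $a_j$ be the average of $a$ over $I_{N,j}$, and write $N^{-1}\sum_ja_je^{\ii u_{N,j}}=Re^{\ii\psi}$. This number equals $Z(\mu_{N,t})$, and differentiation gives
\be\label{grad}
\dot u_{N,j}=a_jR\sin(\psi-u_{N,j}),\qquad \dot R=\frac RN\sum_{j=1}^Na_j^2\sin^2(\psi-u_{N,j})\ge0 .
\ee

\subsection{Convergence}

\begin{thm}\label{thm.power}
Let $\nu_0$ have a bounded density $\rho^0$. Suppose that either
\begin{enumerate}
\item[(a)] $\gamma\le1/2$ and $\alpha$ is arbitrary, or
\item[(b)] $\gamma<1$, $\alpha=0$, and $Z(\nu_0)\ne0$.
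\end{enumerate}
Then \eqref{FP} has a unique solution for every $T$, and Theorem~\ref{thm.limit}(b) applies. In particular, if $\|A_N-W\|_\square\to0$ a.s., the initial phases are sampled from $\nu_0$, $n\to\infty$, and $N/n\to\infty$, then $\sup_{t\in\T}\bar d(\nu_{n,N,t},\nu_t)\to0$ a.s.
\end{thm}

The proof rests on two lemmas. A single characteristic at a node of degree $b$ can be exponentially sensitive in $b$. The first lemma shows that this growth disappears after averaging over the initial phase, provided that the field does not vanish.

\begin{lem}\label{lem.sens}
Let $H_0:\T\to\C\setminus\{0\}$ be continuous. There are $\epsilon,c,C>0$ with the following property. Let $t\in\T$ and $b>0$, let $H$ be continuous with $|H-H_0|\le\epsilon$ on $[0,t]$, and let $M$ be the flow of \eqref{Ric} with $bH$ in place of $H$. Then
$$
\frac1{2\pi}\int_\SS\big|M_{t,s}'(M_{s,0}e^{\ii u})\big|\,du\le C\big(e^{-cbs}+e^{-cb(t-s)}\big),\qquad 0\le s\le t .
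$$
\end{lem}

\begin{proof}
Choose $\chi\in C^1(\T)$ and $h,\epsilon>0$ such that every admissible $H=|H|e^{\ii\psi}$ has $|H|\ge h$ and $|\psi-\chi|\le\pi/12$. Put $c=h/2$ and $b_0=2(1+\max|\dot\chi|)/h$. For $b\le b_0$ the integrand is at most $\exp\{b_0T(\max|H_0|+\epsilon)\}$, and it suffices to take $C$ large.

Let $b>b_0$. For $z(s)=M_{s,0}(0)=re^{\ii\phi}$ we have
$$
\dot r=\frac{b|H|}2(1-r^2)\cos(\psi-\phi),\qquad \dot\phi=b|H|\,\frac{1+r^2}{2r}\sin(\psi-\phi).
$$
Since $\dot z(0)=bH(0)/2$, for small $s>0$ we have $r>0$ and $|\phi-\chi|<\pi/4$. While this holds, $|\psi-\phi|\le\pi/3$, and so $\dot r\ge bh(1-r^2)/4$. At a first time with $\phi-\chi=\pm\pi/4$, we would have $\pm\dot\phi\le-bh\sin(\pi/6)<-|\dot\chi|$, which is impossible. Hence $r(s)\ge\tanh(bhs/4)$, and for $0<s\le t$,
$$
|\arg z(s)-\chi(s)|<\pi/4,\qquad 1-|z(s)|^2\le4e^{-cbs}.
$$
The point $\zeta(s)=M_{t,s}^{-1}(0)$ solves the same equation with $\zeta(t)=0$. Reversing time replaces $H$ by $-H$. So for $0\le s<t$,
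$$
|\arg\zeta(s)-\chi(s)-\pi|<\pi/4,\qquad 1-|\zeta(s)|^2\le4e^{-cb(t-s)}.
$$
It follows that $\operatorname{Re}(z\bar\zeta)\le0$, and thus $|1-z\bar\zeta|\ge1$, on $[0,t]$. By \eqref{Poisson}, the average in the lemma equals
$$
\int_\SS P_\zeta\,d\Pi_z\le1-|z\zeta|^2\le(1-|z|^2)+(1-|\zeta|^2),
$$
which gives the claim.
\end{proof}

\begin{lem}\label{lem.Z}
Let $\nu_0$ have a bounded density $\rho^0$. If a solution satisfies $Z(\nu_t)\ne0$ for all $t\in\T$, then it is the only solution with initial value $\nu_0$.
\end{lem}

\begin{proof}
Let $\tilde\nu_\cdot$ be another one, and put $H_0(t)=e^{\ii\alpha}Z(\nu_t)$ and $H_1(t)=e^{\ii\alpha}Z(\tilde\nu_t)$. By \eqref{VZ}, it suffices to show that $H_0=H_1$. Let $[0,t_0]$ be the maximal initial interval on which they agree, and suppose $t_0<T$. For small $\tau>0$,
$$
0<\Delta:=\max_{[0,t_0+\tau]}|H_1-H_0|\le\epsilon .
$$
For $\lambda\in[0,1]$ let $H_\lambda=(1-\lambda)H_0+\lambda H_1$, let $M^\lambda$ be the flow for $bH_\lambda$, and write $M^\lambda_{t,0}e^{\ii u}=e^{\ii u^\lambda(t)}$. For $t_0\le t\le t_0+\tau$, variation of constants gives
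$$
|\p_\lambda u^\lambda(t)|\le b\Delta\int_{t_0}^t\big|(M^\lambda_{t,s})'(M^\lambda_{s,0}e^{\ii u})\big|\,ds .
$$
Integrating in $u$ and $\lambda$ and using Lemma~\ref{lem.sens}, we obtain
$$
\int_\SS|u^1(t)-u^0(t)|\,du\le4\pi C\Delta\min\{b\tau,1/c\}.
$$
Take $b=a(x)$, multiply by $\|\rho^0\|_\infty a(x)$, and integrate over $I$. By \eqref{FP}, the result bounds $|H_1(t)-H_0(t)|$. Hence
$$
\Delta\le4\pi C\|\rho^0\|_\infty\,\Delta\int_Ia\min\{a\tau,1/c\}\,dx .
$$
Since $a\in L^1(I)$, the integral tends to zero with $\tau$. This contradicts $\Delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.power}]
(a) Suppose that a solution has $Z(\nu_{t_0})=0$ for some $t_0$, and let $s(t)=\big|\int_{t_0}^t|Z(\nu_{t'})|\,dt'\big|$. Between times $t_0$ and $t$, a characteristic at $x$ moves by at most $a(x)s(t)$. Since $a(x)\le x^{-1/2}$, for $s\le1$ we get
$$
|\dot s|=|Z(\nu_t)|\le\int_Ia\min\{2,as\}\,dx\le\int_0^{s^2}\frac{2\,dx}{\sqrt x}+s\int_{s^2}^1\frac{dx}x=4s+2s\log\frac1s .
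$$
By Osgood's criterion, $s\equiv0$. So along any solution the order parameter vanishes either identically or nowhere. If $Z(\nu_0)=0$, every solution is constant, by \eqref{VZ}. Otherwise Lemma~\ref{lem.Z} applies.

(b) Take $A_N=W_N$ and initial phases with $\mu_{N,0}\to\nu_0$. By \eqref{grad} and Theorem~\ref{thm.limit}, a limit point of $\mu_{N,\cdot}$ is a solution with $|Z(\nu_t)|\ge|Z(\nu_0)|>0$. Apply Lemma~\ref{lem.Z}.
\end{proof}

\subsection{Instantaneous loss of incoherence}

For $\gamma>1/2$ the degree distribution has infinite variance. In this regime, formal and numerical studies predict that the critical coupling of the KM with distributed frequencies vanishes \cite{Lee,Per}. We show that for identical oscillators the mean field limit itself breaks down, with the graphs and initial phases generated by the scheme of \cite{KVM}.

\begin{thm}\label{thm.fail}
Let $1/2<\gamma<1$, $\alpha=0$, and $A_N=W_N$. Let the initial phases be independent and uniform on $\SS$. There is $c=c(\gamma)>0$ such that for every $t>0$,
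\be\label{fail}
\P\Big(|Z(\mu_{N,t})|\ge c\min\{1,t\}^{\frac{1-\gamma}{2\gamma-1}}\Big)\to1 .
\ee
Consequently, no subsequence of $\mu_{N,t}$ converges in probability in $(\bar\M,d_w)$ to a deterministic limit.
\end{thm}

\begin{proof}
Write $u_j=u_{N,j}$, $\sigma=\gamma-1/2$, and $\theta=1/\gamma-1\in(0,1)$. The constants $c_i>0$ below depend only on $\gamma$.

\smallskip\noindent\emph{1. The initial data.}
With probability tending to one,
\be\label{good}
R(0)\ge N^{-1/2}\qquad\text{and}\qquad\Big|\sum_{j=k+1}^{2k}e^{2\ii u_j(0)}\Big|\le\frac k2\quad\text{for all }N^\sigma\le k\le\frac N2 .
\ee
Indeed, given $u_2(0),\dots,u_N(0)$, the order parameter is uniform on a circle of radius $a_1/N\ge N^{\gamma-1}$. So the first bound fails with probability at most $N^{-\sigma}$. By Hoeffding's inequality, the second fails with probability at most $\sum_{k\ge N^\sigma}4e^{-k/16}$. From now on assume \eqref{good}, with $N$ large. The second bound implies that $\sum_{j=k+1}^{2k}\sin^2(\psi-u_j(0))\ge k/4$ for every $\psi$.

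\smallskip\noindent\emph{2. Growth of the order parameter.}
Let $s(t)=\int_0^tR$, $s_N=N^{(\sigma-1)\gamma}/8$, and $s_*=4^{-\gamma}/8$. When $s_N\le s\le s_*$, put $k=\lceil N(8s)^{1/\gamma}\rceil$. Then $N^\sigma\le k\le N/2$ and $k\le2N(8s)^{1/\gamma}$. For $k<j\le2k$ we have
$$
(N/2k)^\gamma\le a_j\le(N/k)^\gamma,\qquad |u_j(t)-u_j(0)|\le a_js\le1/8 .
$$
Since $\sin^2$ is $1$-Lipschitz, $\sum_{j=k+1}^{2k}\sin^2(\psi(t)-u_j(t))\ge k/8$. Keeping only these terms in \eqref{grad}, we find
$$
\frac{dR}{ds}\ge\frac1N\Big(\frac N{2k}\Big)^{2\gamma}\frac k8\ge c_1s^{\theta-1}.
$$
Integration from $s_N$ gives
\be\label{super}
\dot s=R\ge c_2s^\theta\qquad\text{for }2s_N\le s\le s_* .
\ee

\smallskip\noindent\emph{3. Conclusion.}
Since $R\ge N^{-1/2}$, the function $s$ reaches $2s_N$ at a time
$$
t_N\le2s_NN^{1/2}\le N^{-\sigma(1-\gamma)}\to0 .
$$
For $t\ge t_N$, \eqref{super} yields $s(t)\ge\min\{s_*,c_3(t-t_N)^{1/(1-\theta)}\}$. As $R$ is nondecreasing, $R(t)\ge c_2\min\{s(t),s_*\}^\theta$. This proves \eqref{fail}, because $\theta/(1-\theta)=(1-\gamma)/(2\gamma-1)$.

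The law of $Z(\mu_{N,t})$ is invariant under rotations of $\C$. A deterministic limit $\nu$ would therefore have $Z(\nu)=0$, contrary to \eqref{fail}.
\end{proof}

\section{Discussion}\label{sec.discuss}

Theorems~\ref{thm.main} and~\ref{thm.sharp} characterize the degree distributions that guarantee the mean field limit for the KM with an integrable graphon. The integral in \eqref{O} can be read as the time that a disturbance needs to spread from a vanishing fraction of hubs to the bulk of the network. When this time is finite, the outcome depends on more than the degrees. For instance, the degree distribution of $(xy)^{-\gamma}$ with $\gamma\le1/2$ is shared by a graphon for which the limit holds for all bounded densities, and by one for which it fails.

Several cases lie outside our results. We did not consider limits that are singular measures, for which \cite{GK,JPS,KX} give results under bounded degree. As in the main theorem of \cite{KVM}, our oscillators are identical. With distributed frequencies the order parameter may pass through zero, and Lemma~\ref{lem.sens} would no longer suffice for power law graphs. Finally, Theorem~\ref{thm.fail} excludes a deterministic limit but does not identify a random one. We expect $\mu_{N,\cdot}$ to converge in law to a uniformly rotated copy of a single nonstationary solution, but we have not proved this.

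\end{document}
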